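# Power-law distribution in random advection of vortex tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice model of randomly advected vortex tubes is analyzed without a mean-field approximation. Throughout the regime of bounded mean square, the vorticity is proved to have a power-law tail, both for nonzero and for zero mean. For bounded velocities of small amplitude $\sigma$, the exponent is of exact order $\sigma^{-5}$.

---

Far from equilibrium, no general principle fixes the distribution of a fluctuating field. One has to find out, mechanism by mechanism, which tails can be produced. Turbulent vorticity is a basic example, because it is both carried and stretched by the flow.

Taguchi and Takayasu [1] proposed random advection as the source of its non-Gaussian statistics. They simulated vortex tubes in a random velocity field and found a nearly exponential histogram. A scalar model gave almost the same histogram, which suggested a common universality class. Their analytical result concerns a mean-field version of the scalar model with nonzero mean, and they left the zero-mean case open. The scalar side has since been developed on the lattice [2] and in the continuum [3]. To our knowledge, the tail in the vortex model itself has not been determined.

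The vortex model is a kinematic dynamo. For random dynamos, the threshold for mean-square growth [4] and the growth rates of moments in smooth flows [5] are classical. Power tails are known for contracting random linear recursions in finite dimension [6], but the present system is infinite and has a conservation law. The closest rigorous result is that of Junk and Lacoin [7], who obtained two-sided power bounds for directed polymer partition functions. We borrow their scheme of stopping at a high level and proving multiplicative inequalities in both directions. Their proof uses positivity, whereas vorticity is a signed vector whose contributions can cancel.

In this paper we first define the model and state the results. We then construct the tail exponent by resampling a single velocity, which replaces positivity. The exponent is bounded above by a localized dynamo and below by an energy estimate. Finally we prove the two-sided tail bound and carry it over to zero mean.

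Let us begin with the model. Each bond $b$ of $\mathbb Z^3$ carries a vorticity $\omega_t(b)$ and is labeled by its midpoint $\mathbf r$. For a $j$-bond $b$ and an axis $i\ne j$, write $\alpha=(b,i)$. Let $\ell_\alpha$ be the closed vortex loop with the values

- $\pm\frac12$ on the $j$-bonds at $\mathbf r\pm\mathbf e_i$,
- $-\frac12$ on the two $i$-bonds at $\mathbf r+\mathbf e_j/2\pm\mathbf e_i/2$,
- $+\frac12$ on the two $i$-bonds at $\mathbf r-\mathbf e_j/2\pm\mathbf e_i/2$.

With unit time step, the rule of Ref. [1] is
$$\omega_{t+1}=P\omega_t+\sum_{\alpha=(b,i)}v_{\alpha,t}\,\omega_t(b)\,\ell_\alpha ,\qquad P=1+\nu\Delta, \tag{1}$$
where $\Delta$ is the lattice Laplacian on each component and $0<\nu<1/6$. The $j$-bonds of a loop describe advection and its $i$-bonds describe stretching. For $i=j$ the two effects cancel.

We take the randomized velocities to be $v_{\alpha,t}=\sigma\xi_{\alpha,t}$ with $\sigma>0$. The $\xi_{\alpha,t}$ are independent and identically distributed, with mean 0, variance 1 and all moments finite. Define
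$$\sigma_c^{-2}=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,
\frac{\sum_{i=1}^2\left[\sin^2k_i+4\sin^2\frac{k_i}2\cos^2\frac{k_3}2\right]}{1-\left(1-4\nu\sum_{i=1}^3\sin^2\frac{k_i}2\right)^2},\qquad \theta=\frac{\sigma^2}{\sigma_c^2}. \tag{2}$$

We prove the following results.

**1.** Let $\omega_0$ equal $h_j$ on every $j$-bond, with $\mathbf h\neq0$. The mean square of $\omega_t(b)$ stays bounded if and only if $\sigma<\sigma_c$. In that case $\omega_t(b)$ converges in law to $\mathbf h\cdot\mathbf W$, for a random vector $\mathbf W$ that does not depend on $\mathbf h$. There is an exponent $2<p_*<\infty$, independent of $\mathbf h$ and $b$, such that
$$c\,x^{-p_*}\le \mathbb P(|\mathbf h\cdot\mathbf W|>x)\le C\,x^{-p_*}\qquad(x\ge1). \tag{3}$$
The moment $\mathbb E|\omega_t(b)|^p$ stays bounded for $0<p<p_*$ and grows exponentially in $t$ for $p>p_*$.

**2.** Let $\sigma<\sigma_c$. Let $\omega_0$ be a centered Gaussian field, independent of the velocities, whose covariance is the orthogonal projection $\Pi$ onto divergence-free fields. Then
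$$\omega_t(b)\big/\sqrt{\mathbb E\,\omega_t(b)^2}\ \longrightarrow\ \sqrt{1-\theta}\;|\mathbf W|\,G\quad\text{in law}, \tag{4}$$
where $G$ is a standard Gaussian independent of $\mathbf W$. This symmetric limit obeys bounds of the form (3), with the same $p_*$.

**3.** Fix $\nu$ and the law of $\xi$. Suppose that $-\ln\mathbb P(|\xi|>x)$ lies between two positive multiples of $x^\gamma$ for large $x$, where $\gamma\ge2$. If instead $\xi$ is bounded, put $\gamma=\infty$. Then, with constants independent of small $\sigma$,
$$c\,\sigma^{-\min(\gamma,5)}\le p_*\le C\,\sigma^{-\min(\gamma,5)}. \tag{5}$$
Thus $p_*$ is of order $\sigma^{-2}$ for Gaussian velocities and of order $\sigma^{-5}$ for bounded ones.

We write $\|\cdot\|_q$ for lattice norms, with $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_{L^q}$ for norms of random variables. Positive constants $c,C$ may change from line to line. In the proof of (5) they do not depend on $\sigma$.

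Besides the lattice Sobolev inequality $\|A\|_6\le C\|\nabla A\|$, three published estimates are used. The first is the heat kernel bound [8]
$$P^t(\mathbf r)+t^{1/2}|\nabla P^t(\mathbf r)|\le Ct^{-3/2}e^{-c|\mathbf r|^2/t}\qquad(t\ge1). \tag{6}$$
The second is Whittle's inequality [9]. For $q\ge2$, the $L^q$ norm of a linear form, or of a centered quadratic form, in the $\xi$'s is at most $C_q$ times the $\ell^2$ norm of its coefficients.

The third concerns a martingale with $X_0=0$ and $\mathbb E[|X_{t+1}-X_t|^q\mid\mathcal F_t]\le w_t^q$, where $q\geq2$ and $w_t\ge0$ is $\mathcal F_t$-measurable. For $0<R\le\infty$,
$$\mathbb E\min\big(\sup_t|X_t|,R\big)^q\le C_q\,\mathbb E\min\Big(\big(\textstyle\sum_t w_t^2\big)^{1/2},R\Big)^q, \tag{7}$$
with $C_q$ locally bounded in $q$. The case $R=\infty$ follows from the Burkholder–Rosenthal inequality [10]. For finite $R$, apply that case after stopping at the first $t$ with $w_0^2+\dots+w_t^2>R^2$.

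We now pass to the adjoint dynamics and compute the second moment. Define the circulation $(\Gamma A)(\alpha)=\langle\ell_\alpha,A\rangle$. The operator $\Gamma$ commutes with $P$, and
$$\|\Gamma A\|^2\le C\|\nabla A\|^2\le C\big(\|A\|^2-\|PA\|^2\big). \tag{8}$$
Starting from $A_0=\delta_{b_0}$, let
$$A_{t+1}=PA_t+\eta_t,\qquad \eta_t=\sum_{\alpha=(b,i)}v_{\alpha,t}\,\zeta_t(\alpha)\,\delta_b,\qquad\zeta_t=\Gamma A_t. \tag{9}$$
This is the transpose of (1). Reversing the order of the time steps shows that $\omega_t(b_0)$ has the law of $\langle A_t,\omega_0\rangle$.

Let the $j$th component of $\mathbf W_t$ be the sum of $A_t$ over all $j$-bonds. Then $\mathbf W_t$ is a martingale, and for uniform initial data $\omega_t(b_0)$ has the law of $\mathbf h\cdot\mathbf W_t$. By translation and permutation symmetry, the laws of $|\mathbf W_t|$ and of the norms of $\zeta_t$ do not depend on $b_0$.

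Put $D_t=\|\zeta_t\|^2$ and $\kappa_t=\sigma^2\|\Gamma P^t\delta_b\|^2$. Parseval's identity and (2) give $\sum_t\kappa_t=\theta$. The terms in $A_t=P^tA_0+\sum_{s<t}P^{t-1-s}\eta_s$ are uncorrelated, so $d_t=\sigma^2\mathbb ED_t=\mathbb E\|\eta_t\|^2$ satisfies
$$d_t=\kappa_t+\sum_{s<t}\kappa_{t-1-s}d_s,\qquad \mathbb E|\mathbf W_t|^2=1+\sum_{s<t}d_s\ \longrightarrow\ \sum_{n\ge0}\theta^n. \tag{10}$$
For each $j$, every bond lies on exactly four loops based at $j$-bonds. Hence
$$\mathrm{Var}(\mathbf h\cdot\mathbf W_1)=\sigma^2|\mathbf h|^2,\qquad \mathrm{Var}\big(\mathbf h\cdot(\mathbf W_{t+2}-\mathbf W_{t+1})\big)\ge\sigma^2|\mathbf h|^2d_t. \tag{11}$$
The mean square therefore diverges if $\theta\ge1$. From now on $\theta<1$. Then $\mathbf W_t\to\mathbf W$ almost surely and in $L^2$, and $\mathbb E|\mathbf W|^2=1/(1-\theta)$.

To construct the exponent, consider the largest circulation. Set
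$$M=\sup_t\|\zeta_t\|_\infty\ge\tfrac12,\qquad f(R)=\mathbb P(M>R),\qquad f_n(R)=\mathbb P\big(\max_{t<n}\|\zeta_t\|_\infty>R\big).$$
Let $\tau$ be the first time at which $|\zeta_\tau(\alpha)|>R$ for some $\alpha=(b,i)$, chosen by a fixed rule. Replace the single velocity $v=v_{\alpha,\tau}$ by an independent copy $v'$. The pair $(\tau,\alpha)$ is determined by earlier velocities, so the modified process $A'$ has the same law as $A$. By linearity,
$$A_t-A'_t=(v-v')\,\zeta_\tau(\alpha)\,\tilde A_{t-\tau-1}\qquad(t>\tau). \tag{12}$$
Here $\tilde A$ starts from $\delta_b$ and uses only the velocities after time $\tau$.

If the difference (12) is large, at least one of $A$ and $A'$ is large, whatever cancellations occur. For any $a>0$ with $\pi_a=\frac12\mathbb P(|v-v'|\ge2a)>0$, we obtain
$$f_{n+n'}(aRR')\ge\pi_a\,f_n(R)\,f_{n'}(R'). \tag{13}$$
Thus $g(R)=\pi_af(R/a)$ is nonincreasing and satisfies $g(RR')\ge g(R)g(R')$. Fekete's lemma gives
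$$p_*:=\lim_{R\to\infty}\frac{-\ln f(R)}{\ln R}=\inf_{R>1}\frac{-\ln g(R)}{\ln R}. \tag{14}$$
Since $\mathbb EM^2\le\sum_t\mathbb ED_t<\infty$, we have $p_*\ge2$. Once $p_*$ is known to be finite, (14) also gives
$$f(R)\le CR^{-p_*}\qquad(R>0). \tag{15}$$

The identity (12) also transfers lower bounds from $M$ to the vorticity. Pair it with the uniform field $\mathbf h$. By (11), $\mathbf h\cdot\tilde{\mathbf W}_s$ has variance at least $\sigma^2|\mathbf h|^2$ for $1\le s\le\infty$, for each of the three directions of $b$. Consequently, for $p\ge2$,
$$\mathbb P(|\mathbf h\cdot\mathbf W|>cR)\ge c\,f(R),\qquad \mathbb E|\mathbf h\cdot\mathbf W_{n+1}|^p\ge c_pR^pf_n(R). \tag{16}$$

If $p>p_*$, choose $R>1$ and a finite $n$ with $z=R^p\pi_af_n(R/a)>1$. Iterating (13) and using (16) gives $\mathbb E|\mathbf h\cdot\mathbf W_{mn+1}|^p\ge cz^m$ for all $m\ge1$. These moments increase with time, so they grow exponentially.

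We next show that $p_*$ is finite and that $p_*\le C\sigma^{-5}$ for small $\sigma$. This rests on a deterministic statement.

*There are constants $K,C_0$, depending only on $\nu$, with the following property. For all integers $L,n\ge1$ there is a velocity history $u_{\alpha,t}$, $0\le t<nL^2$, with $|u|\le K/L$ and at most $C_0L^5n$ nonzero entries, under which (1) takes some complex field of supremum norm 1 to one of supremum norm greater than $2^n$.*

The proof uses alternating shears and averages over translations to select a Fourier mode, a device used on the torus by Rowan [11]. Here the flow must also be confined to a volume of order $L^3$.

For distinct axes $i,j,m$, let $\psi_{jm}$ equal $e^{\mathrm ir_m/L}$ on $j$-bonds and zero elsewhere. Let $\Lambda=[-BL,BL]^3$, where the large integer $B$ will be chosen after $K$. For $L^2$ steps apply the shear
$$u_{(b,i)}=\frac KL\cos\frac{r_j-r_m}{L}\quad\text{on the $j$-bonds $b$ in }\Lambda, \tag{17}$$
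with all other velocities zero. Call the resulting evolution operator $U$, and put $V=U-P^{L^2}$. We shall see that this shear converts $\psi_{jm}$ into a large multiple of $\psi_{ij}$, after filtering.

We first need a stability bound. Suppose that $\phi_0=0$ and
$$\phi_{t+1}=P\phi_t+\sum_\alpha[u_\alpha\phi_t(b)+J_{\alpha,t}]\,\ell_\alpha.$$
If $\varphi(\mathbf r)$ has Lipschitz constant $1/L$, then
$$\|e^\varphi\phi_t\|_\infty\le C_KL\max_{s<t}\|e^\varphi J_s\|_\infty\qquad(1\le t\le L^2). \tag{18}$$
Indeed, each loop consists of differences between parallel bonds, so (6) gives
$$\|e^\varphi\phi_t\|_\infty\le C\sum_{s<t}(t-s)^{-1/2}\Big[\frac KL\|e^\varphi\phi_s\|_\infty+\|e^\varphi J_s\|_\infty\Big].$$
Multiply by $e^{-zt/L^2}$ and take the maximum over time. Since $\sum_{s\ge1}s^{-1/2}e^{-zs/L^2}\le L\sqrt{\pi/z}$, the first term on the right is absorbed when $z$ is a large multiple of $K^2$. This proves (18). The constants $C_K$ do not depend on $L$ or $B$.

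Using the maximum norm for distances, put $\rho=\mathrm{dist}(\cdot,\Lambda)/L$ and $\|\omega\|_\circ=\|e^{-\rho}\omega\|_\infty$. Apply (18) with $\varphi=\rho$ and $J_{\alpha,t}=u_\alpha P^t\omega(b)$. This source is supported in $\Lambda$ and bounded by $CK\|\omega\|_\circ/L$, so
$$|V\omega|\le C_Ke^{-\rho}\|\omega\|_\circ. \tag{19}$$

With $\Lambda'=4\Lambda\cap\mathbb Z^3$, define a filter and an amplitude by
$$F\phi(\mathbf r)=\frac1{|\Lambda'|}\sum_{\mathbf y\in\Lambda'}e^{\mathrm iy_j/L}\phi(\mathbf r-\mathbf y),\qquad
\beta(\omega)=\frac1{|\Lambda'|}\sum_{i\text{-bonds}}e^{-\mathrm ir_j/L}\,V\omega(\mathbf r).$$
The field $V\omega$ is a finite combination of loops $\ell_{(b,i)}$ based at $j$-bonds. The sum defining $\beta$ would therefore vanish if it were taken over $j$-bonds or over $m$-bonds.

For $\mathbf r\in2\Lambda$, (19) lets us extend the sum in $FV\omega$ to all $\mathbf y\in\mathbb Z^3$, with error at most $C_Ke^{-B}\|\omega\|_\circ$. Outside $2\Lambda$ the weight $e^{-\rho}$ is at most $e^{-B}$. Hence
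$$\|FV\omega-\beta(\omega)\psi_{ij}\|_\circ\le C_Ke^{-B}\|\omega\|_\circ,\qquad|\beta(\omega)|\le C_K\|\omega\|_\circ. \tag{20}$$

To evaluate the amplitude, put $\lambda=2\sin(1/(2L))$ and $\mu=1-\nu\lambda^2$. Summing the contribution of each loop gives
$$\beta(\omega)=\frac{\mathrm i\lambda}{|\Lambda'|}\sum_{t<L^2}\mu^{L^2-1-t}\sum_{j\text{-bonds}}u_{(b,i)}\,\omega_t(b)\,e^{-\mathrm ir_j/L}, \tag{21}$$
where $\omega_t$ is the evolution of $\omega$ under (17).

Take $\omega=\psi_{jm}$. If the shear filled the whole lattice, nothing would depend on $r_i$, and the $j$-component would be exactly $\mu^te^{\mathrm ir_m/L}$. The difference between the two evolutions satisfies (18) with a source bounded by $K/L$ and supported outside $\Lambda$. Choosing $\varphi=\mathrm{dist}(\cdot,\Lambda^c)/L$, we find that its modulus has average at most $C_K/B$ over $\Lambda$.

The average of $\cos((r_j-r_m)/L)\,e^{\mathrm i(r_m-r_j)/L}$ over the $j$-bonds in $\Lambda$ is $\frac12+O(1/B)$. The number of these bonds is $|\Lambda'|(\frac1{64}+O(1/B))$. Thus
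$$\beta(\psi_{jm})=\mathrm i\,\frac K{128}\,\lambda L\,\mu^{L^2-1}+O(C_K/B).$$
For every $L\ge1$ we have $\lambda L\ge0.95$ and $\mu^{L^2-1}\ge1-\nu\ge5/6$. With $K=2000$ and $B$ large, it follows that $|\beta(\psi_{jm})|\ge12$.

Let $\varepsilon=\min(1/2,1/C_K)$, with $C_K$ as in (20), and increase $B$ so that $2C_Ke^{-B}\le\varepsilon$. If $\|\omega-\psi_{jm}\|_\circ\le\varepsilon$, then
$$FV\omega=\beta(\omega)\,\omega',\qquad|\beta(\omega)|\ge11,\qquad\|\omega'-\psi_{ij}\|_\circ\le\varepsilon.$$
The step can now be repeated with the axes permuted. Starting from $\psi_{jm}$, $n$ successive operators $\frac12FV$ produce a field of supremum norm at least $\frac12(11/2)^n>2^n$.

Each $\frac12FV$ is a linear combination of operators of the form "$U$ or $P^{L^2}$, followed by a translation". The moduli of the coefficients sum to 1. So at least one product of $n$ such operators also amplifies by more than $2^n$. Moving all the translations to the end merely shifts the positions of the cubes. This gives the required history, with $C_0=(2B+1)^3$.

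We now make the random velocity follow this history on average. The bounded function $\chi(\xi)=(\mathrm{sgn}\,\xi-\mathbb E\,\mathrm{sgn}\,\xi)/\mathbb E|\xi|$ satisfies $\mathbb E\chi=0$ and $\mathbb E\,\xi\chi=1$. Take $L=\lceil K\sup|\chi|/\sigma\rceil$. Choose $b_0$ where the amplified field exceeds $2^n$ in modulus, and reverse the history in time.

Define a probability law $\mathbb Q$ by the density
$$\prod_{\alpha,t}\big[1+u_{\alpha,t}\,\chi(\xi_{\alpha,t})/\sigma\big]\le2^{C_0L^5n},$$
whose factors all lie in $[0,2]$. Under $\mathbb Q$ the velocities are independent with means $u_{\alpha,t}$. So $\bar A_t=\mathbb E_{\mathbb Q}A_t$ solves (9) with $u$ in place of $v$, and
$$2^n<\|\bar A_{nL^2}\|_1\le1+\sum_{\alpha,t}|u_{\alpha,t}|\,|\Gamma\bar A_t(\alpha)|\le1+KC_0L^4n\;\mathbb E_{\mathbb Q}M.$$
Jensen's inequality gives $\mathbb EM^p\ge2^{-C_0L^5n}(\mathbb E_{\mathbb Q}M)^p$. Letting $n\to\infty$, we find $\mathbb EM^p=\infty$ for $p>C_0L^5$. Therefore $p_*\le C_0L^5$.

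This proves finiteness in all cases, and the upper bound in (5) for $\gamma\ge5$. For $\gamma<5$, take $a=8$ and $R=2$ in (14). Since $f(1/4)=1$, we get $p_*\le\log_2(1/\pi_8)\le C\sigma^{-\gamma}$.

The lower bound in (5) comes from a probabilistic form of the energy estimate behind the Prodi–Serrin condition [12]. Put $\bar\gamma=\min(\gamma,5)$ and $\gamma'=\bar\gamma/(\bar\gamma-1)\in[5/4,2]$. The tail assumption and $\mathbb E\xi=0$ imply $\ln\mathbb Ee^{z\xi}\le C|z|^{\gamma'}$ for all real $z$. They also imply $\ln\mathbb Ee^{z|\xi|^{\bar\gamma}}\le Cz$ for small $z\ge0$.

Consider one step $A\mapsto A^+$ of (9), with $\|A\|=1$. Write $\mathcal E=1-\|PA\|^2$, $\zeta=\Gamma A$ and $y_\alpha=\zeta(\alpha)\,PA(b)$. Using $x\le e^{x-1}$,
$$\|A^+\|^p\le\exp\Big[-\frac p2\mathcal E+p\sum_\alpha v_\alpha y_\alpha+p\sum_\alpha v_\alpha^2\zeta(\alpha)^2\Big]. \tag{22}$$
By (8) and the Sobolev inequality, $\|\zeta\|^2\le C\mathcal E$ and $\|A\|_{10/3}\le\|A\|_6^{3/5}\le C\mathcal E^{3/10}$. Since $|y_\alpha|\le C$, Hölder's inequality gives
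$$\sum_\alpha|y_\alpha|^{\gamma'}\le C\sum_\alpha|y_\alpha|^{5/4}\le C\big(\|\zeta\|\,\|A\|_{10/3}\big)^{5/4}\le C\mathcal E.$$

Set $p=\varepsilon\sigma^{-\bar\gamma}$. Separate the two sums in (22) by the Cauchy–Schwarz inequality, and use $v^2\le\delta^2+\delta^{2-\bar\gamma}|v|^{\bar\gamma}$ in the second. Provided that $\varepsilon\delta^{2-\bar\gamma}$ is small,
$$\ln\mathbb E\|A^+\|^p\le p\,\mathcal E\Big[-\tfrac12+C\varepsilon^{\gamma'-1}+C\delta^2+C\delta^{2-\bar\gamma}\sigma^{\bar\gamma}\Big].$$
Choose $\delta$ small, then $\varepsilon$, then $\sigma$, so that the bracket is negative. Then $\|A_t\|^p$ is a supermartingale. Its maximal inequality and (8) give $f(R)\le(C/R)^p$, so $p_*\ge\varepsilon\sigma^{-\bar\gamma}$. Result 3 is proved.

We turn to the tail bound (3), for an arbitrary $\sigma<\sigma_c$. The upper bound amounts to showing that a large vorticity requires a comparably large circulation $M$. Introduce
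$$H(A)=\sum_{s\ge0}\|\Gamma P^sA\|^2=\langle A,SA\rangle.$$
By (8), the symmetric operator $S$ is bounded on $\ell^2$. We have $H(PA_t)=H(A_t)-D_t$ and $\mathbb E[H(\eta_t)\mid\mathcal F_t]=\theta D_t$, where $\mathcal F_t$ is generated by the velocities before time $t$. Therefore
$$Y_t=H(A_t)+(1-\theta)\sum_{s<t}D_s$$
is a nonnegative martingale, with
$$Y_{t+1}-Y_t=2\langle SPA_t,\eta_t\rangle+\big[H(\eta_t)-\theta D_t\big]. \tag{23}$$
Because $D_t\le H(A_t)$, we also have
$$\|\zeta_t\|_\infty^2\le Y_t,\qquad\sum_{s\le t}D_s\le Y_t/(1-\theta). \tag{24}$$

To estimate the linear term in (23), write $SPA_t(b)=\sum_s\langle\Gamma P^s\delta_b,P^{s+1}\zeta_t\rangle$. By (6), $\|\Gamma P^s\delta_b\|_{4/3}^{4/3}\le C(1+s)^{-7/6}$, which is summable. Hölder's inequality in $(s,\alpha)$ then gives
$$\|SPA_t\|_\infty^4\le C\sum_s\|P^{s+1}\zeta_t\|_4^4\le C\|\zeta_t\|_\infty^2\,Y_t.$$
The squared coefficients of the quadratic term sum to
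$$\sigma^4\sum_{\alpha,\alpha'}S(b,b')^2\,\zeta_t(\alpha)^2\,\zeta_t(\alpha')^2\le C\|\zeta_t\|_\infty^2D_t.$$
By Whittle's inequality and (24), we may apply (7) to $Y_t-Y_0$, at any fixed order, with
$$w_t^2=C\,\|\zeta_t\|_\infty\,Y_t^{1/2}\,D_t. \tag{25}$$

Fix $q=p_*+2$, and for a random variable $Z\ge0$ put $T_R(Z)=\mathbb E\min(Z/R,1)^q$. Let $N_n=\sup_{t\le n}Y_t^{1/2}$ and $N=N_\infty$. By (24) and (25), for $0<\varepsilon<1$,
$$\Big(\sum_{t<n}w_t^2\Big)^{1/4}\le CM^{1/4}N_n^{3/4}\le C\max(\varepsilon N_n,\varepsilon^{-3}M).$$
Use (7) at order $q/2$ and level $R^2$. The initial value is harmless because $Y_0^{1/2}\le CM$. We obtain
$$T_R(N_n)\le C\,T_{R/\varepsilon}(N_n)+C_\varepsilon T_R(M)\qquad(R>0,\ n\le\infty), \tag{26}$$
where $C$ does not depend on $\varepsilon$, and neither constant depends on $n$ or $R$.

By (15), $T_R(M)\le CR^{-p_*}$. For finite $n$, the quantity $\sup_RR^{p_*}T_R(N_n)\le\mathbb EN_n^{p_*}$ is finite. If $C\varepsilon^{p_*}\le1/2$, (26) bounds it uniformly in $n$. Hence
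$$T_R(N)\le CR^{-p_*}. \tag{27}$$
Finally, apply (7) to $\mathbf W_t-\mathbf W_0$, with $w_t^2=CD_t$. By (24) and (27),
$$\mathbb P\big(\sup_t|\mathbf W_t|>x\big)\le Cx^{-p_*}.$$
This proves the upper bound in (3) and the boundedness of the moments of order below $p_*$.

For the lower bound in (3), we show that no initial field is amplified much more effectively than a single bond. Start (9) from any finitely supported $A$, and call the corresponding martingale $\mathbf W_n^A$. Expanding according to the first velocity that acts, we have
$$\mathbf W_n^A-\mathbf W_0^A=\sum_{s<n}\sum_{\alpha=(b,i)}v_{\alpha,s}\,(\Gamma P^sA)(\alpha)\;\mathbf W^{b,s+1}_n.$$
Here $\mathbf W_n^{b,s+1}$ is generated by starting from $\delta_b$ at time $s+1$, so it depends only on velocities later than $s$.

Listed in order of decreasing $s$, the terms are martingale differences. Inequality (7) and Minkowski's inequality give, uniformly for $2\le p\le q$,
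$$\|\mathbf W_n^A-\mathbf W_0^A\|_{L^p}\le C\,H(A)^{1/2}\,\|\mathbf W_n\|_{L^p}. \tag{28}$$

Take $R\ge Y_0^{1/2}$, and let $\tau$ now be the first time at which $Y_t>R^2$. By (24) and (7), $\|\mathbf W_{\min(n,\tau)}\|_{L^p}\le1+CR$. Applying (28) conditionally at time $\tau$, we get
$$\|\mathbf W_n\|_{L^p}\le1+CR+C\,\mathbb E\big[Y_\tau^{p/2};\tau<\infty\big]^{1/p}\,\|\mathbf W_n\|_{L^p}.$$
For $p_*<p\le q$ we already know that $\|\mathbf W_n\|_{L^p}\to\infty$. Its coefficient on the right must therefore be at least 1. Thus
$$c\le\mathbb E\big[Y_\tau^{p/2};\tau<\infty\big]\le R^{p-q}\,\mathbb E\big[Y_\tau^{q/2};\tau<\infty\big]\le CR^p\,T_R(N).$$
The last step is (7) for the stopped martingale, since $\sum_{t<\tau}w_t^2\le C\min(N,R)^4$ by (24) and (25).

The constants are uniform in $p$. Letting $p\downarrow p_*$ gives $T_R(N)\ge cR^{-p_*}$. Insert this bound and (27) into (26), with $\varepsilon$ small, to get $T_R(M)\ge cR^{-p_*}$. On the other hand, (15) implies
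$$T_R(M)=\int_0^1qs^{q-1}f(sR)\,ds\le f(\delta R)+C\delta^{\,q-p_*}R^{-p_*}.$$
Choosing $\delta$ small, we conclude that $f(R)\ge cR^{-p_*}$ for large $R$. The lower bound in (3) follows from (16). Since $\mathbf W$ has a finite second moment, it also forces $p_*>2$. Result 1 is proved.

It remains to treat zero mean. For the Gaussian initial field of result 2, $\omega_t(b_0)$ has exactly the law of $G\,\|\Pi A_t\|$, with $G$ independent of $A_t$.

By (6), $\kappa_t\le C(1+t)^{-5/2}$. Iterating (10) expresses $d_t$ as a sum of products $\kappa_{t_1}\cdots\kappa_{t_n}$ with $\sum_i(1+t_i)=1+t$. In each product some $1+t_i$ is at least $(1+t)/n$, so
$$d_t\le C(1+t)^{-5/2}\sum_{n\ge1}n^{7/2}\theta^{n-1}\le C(1+t)^{-5/2}.$$
It follows that, for $1\le n<t$,
$$t^{3/2}\,\mathbb E\|A_t-P^{t-n}A_n\|^2\le Ct^{3/2}\sum_{n\le s<t}(t-s)^{-3/2}d_s\le C(n^{-3/2}+t^{-1}). \tag{29}$$

For fixed $n$, the Fourier transform of $A_n$ is bounded by $\|A_n\|_1$ and tends to $\mathbf W_n$ as $\mathbf k\to0$. In the same limit, the symbol of $\Pi$ approaches the projection perpendicular to $\mathbf k$, whose angular average is $2/3$ times the identity. Rescaling $\mathbf k$ by $t^{-1/2}$ in Parseval's identity gives
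$$t^{3/2}\|\Pi P^{t-n}A_n\|^2\longrightarrow\tfrac23(8\pi\nu)^{-3/2}|\mathbf W_n|^2.$$
For $t\ge2n$ the left side is at most $C\|A_n\|_1^2$, so dominated convergence applies. Letting $n\to\infty$ and using (29), we find that $t^{3/4}\|\Pi A_t\|$ converges in $L^2$ to a positive constant times $|\mathbf W|$. This proves (4).

By (3), $|\mathbf W|$ has two-sided tail bounds with exponent $p_*$. They pass to $|\mathbf W|\,|G|$ by conditioning on $G$, since $\mathbb E|G|^{p_*}<\infty$ and $\mathbb P(|G|\ge1)>0$. Result 2 is proved.

It might be objected that a power tail could be an artifact of the explicit time step. For Gaussian velocities, the order $\sigma^{-2}$ is indeed already attained by rare large velocities on single bonds. The power law, however, persists for bounded velocities of arbitrarily small amplitude. The flows (17) that attain the order $\sigma^{-5}$ have a wavelength of order $1/\sigma$ lattice spacings, and their gain (21) comes from the stretching sides of the loops.

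These results concern the infinite lattice with independent velocities, which are not constrained to be incompressible. They give neither a closed formula for $p_*$ nor the distribution for $\sigma\ge\sigma_c$. They also do not locate the onset of the power law, so they are compatible with a histogram that looks exponential over a finite range.

In summary, randomly advected vortex tubes have a power-law tail whenever their mean square stays bounded. One exponent governs the steady state, the normalized zero-mean state and the onset of exponential growth of moments. The mean-field scalar model of Ref. [1], whose moments are all finite, therefore does not describe the far tail of the vorticity.

---

[1] Y-h. Taguchi and H. Takayasu, *Non-Gaussian distribution in random advection dynamics*, preprint titcmt-1992-11 (1992).

[2] R. Rajesh and S. N. Majumdar, arXiv:cond-mat/9910206; S. Lepri, P. Politi, and A. Pikovsky, arXiv:2306.00463.

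[3] A. Dunlap and Y. Gu, arXiv:2105.07907. Their local limit theorem is a scalar counterpart of the factorization behind Eq. (4).

[4] A. P. Kazantsev, Sov. Phys. JETP **26**, 1031 (1968). Equation (2) is a lattice threshold of this type.

[5] Ya. B. Zel'dovich, A. A. Ruzmaikin, S. A. Molchanov, and D. D. Sokoloff, J. Fluid Mech. **144**, 1 (1984); M. Chertkov, G. Falkovich, I. Kolokolov, and M. Vergassola, Phys. Rev. Lett. **83**, 4065 (1999).

[6] H. Kesten, Acta Math. **131**, 207 (1973); H. Takayasu, A.-H. Sato, and M. Takayasu, Phys. Rev. Lett. **79**, 966 (1997).

[7] S. Junk and H. Lacoin, *The tail distribution of the partition function for directed polymers in the weak disorder phase*, Commun. Math. Phys. (2025).

[8] W. Hebisch and L. Saloff-Coste, Ann. Probab. **21**, 673 (1993).

[9] P. Whittle, Theory Probab. Appl. **5**, 302 (1960).

[10] D. L. Burkholder, Ann. Probab. **1**, 19 (1973), Theorem 21.1.

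[11] K. Rowan, *A subsequentially fast dynamo on $\mathbb T^3$*, preprint (2025).

[12] G. Prodi, Ann. Mat. Pura Appl. **48**, 173 (1959); J. Serrin, Arch. Rational Mech. Anal. **9**, 187 (1962).
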